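# Truthful and Private Welfare Maximization at the Littlestone Rate

Claude

*Autonomous unpublished manuscript*

## Abstract

Huang and Kannan showed that the exponential mechanism can be made truthful. This gives an $\varepsilon$-differentially private mechanism with welfare loss $O(\log|R|/\varepsilon)$ on any outcome set $R$. We remove the dependence on the number of outcomes. For every welfare problem of Littlestone dimension $d\le\log_2|R|$, with $R$ possibly infinite, we construct an exactly truthful, individually rational, $(\varepsilon,\delta)$-differentially private mechanism. With $n\ge2$ agents, $\varepsilon\le1$ and $\delta\le1/n$, its loss is
$$O\big(\min\{\log|R|,\ d\log(1/\delta)\}/\varepsilon\big).$$
The rate $d\log(1/\delta)/\varepsilon$ is optimal in the worst case, even without incentive constraints. On every individual problem, it is optimal up to the logarithmic factor among truthful mechanisms whose outcome depends only on the sum of the bids. Our mechanism is the exponential mechanism run with the prior, from a fixed family, that maximizes the partition function.

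## 1. Introduction

There are $n$ risk-neutral agents with quasi-linear utilities and valuations $v_i:R\to[0,1]$. A mechanism maps bids to a random outcome and to payments. We use the definitions of Huang and Kannan [HK].

- A mechanism is *truthful* if bidding $v_i$ maximizes agent $i$'s expected utility whatever the others bid.
- It is *individually rational* if that expected utility is always nonnegative.
- It is *$(\varepsilon,\delta)$-private* if $\Pr[r\in S]\le e^\varepsilon\Pr[r'\in S]+\delta$ for all $S$, whenever $r,r'$ are the outcomes on two profiles that differ in one bid.

Write $x=\sum_i v_i$ and $\mathrm{opt}=\sup_r x(r)$. The *loss* of a mechanism is the supremum over profiles of $\mathrm{opt}-\mathbb E\,x(r)$.

### 1.1 Previous results

**With incentives.** The exponential mechanism of McSherry and Talwar [MT] is $(\varepsilon,0)$-private and has loss at most $(2/\varepsilon)\ln|R|$. The main theorem of [HK] is that suitable payments make it truthful and individually rational. They also show this for the exponential mechanism with any fixed prior. Chen et al. [CCKMV] give a noisy VCG mechanism, whose loss also grows with the number of outcomes. To our knowledge, [HK] remains the best general welfare guarantee for exactly truthful private mechanisms.

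**Without incentives.** When $\delta>0$, the Littlestone dimension $d$ can replace the log-cardinality of a class in private learning. The sample complexity bound was first doubly exponential in $d$ [BLM], then $\tilde O(d^6)$ [GGKM], then $\tilde O(d^5)$ [Lyu]. Moran and Yan [MY] recently obtained $O(d\log d)$. Stemmer and Tsfadia [ST] show that superlinear growth in $d$ can occur.

These learning results do not by themselves give truthful mechanisms. Privacy implies only approximate truthfulness. Moreover, the usual way to avoid a dependence on $|R|$ is to select from a data-dependent list of candidates. A bidder can influence such a list, so the argument of [HK] no longer applies.

### 1.2 New results

Let $\mathcal A$ be a family of subsets of $R$ that contains $\emptyset$ and is closed under complements. Let $V(\mathcal A)$ consist of all averages of indicators of these sets:
$$v(r)=\Pr_{A\sim P}[r\in A],$$
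where $P$ is a probability measure on $\mathcal A$ for which these events are measurable.

Every domain of $[0,1]$-valued valuations lies in some $V(\mathcal A)$. Indeed, $v=\int_0^1\mathbf 1[v>t]\,dt$, so we can take the level sets of the valuations and their complements. A much smaller family often suffices.

The *Littlestone dimension* [Lit] of $X\subseteq R$ is defined recursively. We have $\mathrm{Ldim}(X)\ge0$ if and only if $X\neq\emptyset$. We have $\mathrm{Ldim}(X)\ge j+1$ if and only if, for some $A\in\mathcal A$, both $X\cap A$ and $X\setminus A$ have dimension at least $j$. Put $d=\mathrm{Ldim}(R)$, so $d\le\log_2|R|$. If $d=0$, all valuations are constant, so we assume $d\ge1$.

Our bound uses a finer quantity. Consider finite binary decision trees whose queries are "is $r\in A$?" with $A\in\mathcal A$. For $\lambda\in(0,1)$, the *discounted size* of $X$ is
$$|X|_\lambda=\sup_{\text{trees}}\ \sum_{\text{leaves }\ell\text{ reached by some }r\in X}(1-\lambda)^{\operatorname{depth}(\ell)} .$$
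Lemma 5 shows that $|R|_\lambda\le\min\{|R|,\lambda^{-d}\}$.

Call a mechanism *sum-based* if its outcome distribution depends only on the sum of the bids. The mechanism of [HK] is sum-based for every prior.

**Theorem 1 (main theorem).** Let $R$ be finite or infinite, with $d<\infty$. For $n\ge1$, $\varepsilon>0$ and $\delta\in(0,1)$, put
$$T=\frac{1000\,d\,e^{2\varepsilon}\ln(3n)}{\delta},\qquad \lambda=T^{-3}.$$
There is a sum-based mechanism for $n$ agents with valuations in $V(\mathcal A)$ that is exactly truthful, individually rational and $(\varepsilon,\delta)$-private. Its payments lie in $[0,1]$, and its loss is at most
$$\frac2\varepsilon\ln\big(2|R|_\lambda\big)\ \le\ \frac2\varepsilon\Big(\ln2+\min\{\ln|R|,\ 3d\ln T\}\Big).$$
Moreover, for every profile and every $t\ge0$,
$$\Pr\Big[x(r)<\mathrm{opt}-\tfrac2\varepsilon\big(\ln|R|_\lambda+2+t\big)\Big]\le e^{-t}+\delta .$$

Thus $|R|$ in the theorem of [HK] is replaced by $2|R|_\lambda$, with the same leading constant. If $\varepsilon\le1$, $n\ge2$ and $\delta\le1/n$, the loss is $O(d\log(1/\delta)/\varepsilon)$. (When $d>n$, this follows from the trivial bound $n$.)

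The next two theorems show that little further improvement is possible.

**Theorem 2 (all algorithms).** For all $d\ge1$ and $m\ge2$ there is a problem of dimension $d$ with $|R|=m^d$ on which every $(\varepsilon,\delta)$-private algorithm, truthful or not, has loss at least
$$\frac d2\min\left\{\Big\lfloor \frac nd\Big\rfloor,\ \Big\lfloor\frac1\varepsilon\ln\frac1{2/m+2\delta/\varepsilon}\Big\rfloor\right\}.$$

For $n\ge d$, $\varepsilon\le1$, $0<\delta\le\varepsilon^2/16$ and large $m$, this is $\Omega(\min\{n,d\log(1/\delta)/\varepsilon\})$, matching Theorem 1. For $\delta=0$, $d=1$ and large $m$, it is $n/2$. So a positive $\delta$ is necessary, and no choice of prior in the $\varepsilon$-private mechanism of [HK] achieves our bound.

**Theorem 3 (every problem).** Let $(R,\mathcal A)$ be any problem, of dimension $1\le d\le\infty$. Let $n\ge2$, $\varepsilon\le1$ and $\delta\le\varepsilon/20$. Every truthful, sum-based, $(\varepsilon,\delta)$-private mechanism on $V(\mathcal A)$ has loss at least $\frac1{480}\min\{n-1,\ d/\varepsilon\}$.

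In particular, for fixed $\varepsilon\le1$ and $\delta=n^{-2}$, such mechanisms can have loss $o(n)$ if and only if $d<\infty$.

As an application, consider the combinatorial public project problem, in which at most $k$ of $m$ projects are to be built. The bound of [HK] is $O(k\log m/\varepsilon)$.

**Corollary 4.** Suppose each valuation is an average of $[0,1]$-valued functions, each depending on at most $s$ projects. For $\varepsilon\le1$ there is a truthful, individually rational, $(\varepsilon,\delta)$-private mechanism with loss
$$O\Big(\frac k\varepsilon\log\frac{2ks\ln(3n)}\delta\Big),$$
however many projects there are.

**Scope.** The main new assertion is that the optimal rate is attainable with exact truthfulness, for real-valued valuations and with the outcome always in $R$. We claim no priority for near-linear dependence on $d$ without incentives, which is due to [MY]. Our comparison with [MY] and [ST] rests on their announced results. Theorem 2 is a standard packing argument. Like the general theorem of [HK], Theorem 1 makes no claim of computational efficiency.

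### 1.3 Idea of the proof

We fix a family of unnormalized priors $\mu$ in advance. Given the bids, we choose the prior that maximizes $\sum_c\mu(c)e^{\varepsilon x(c)/2}$ and run the exponential mechanism with it. This rule is an affine maximal-in-distributional-range rule [DD, HK], so truthfulness follows as in [HK].

The difficulty is privacy, because the prior now depends on the bids. We build the family to have two properties.

1. It is almost closed under cutting and pasting along sets of $\mathcal A$. Hence the best prior for $n-1$ agents is almost best for all $n$.
2. The best prior has bounded support. Strict concavity then forces the two priors in (1) to give almost the same outcome distribution.

To get (2), we add certain lotteries to the range and give them a small bonus.

The lotteries come from the good sets of Malliaris and Shelah [MS], and Lemma 6(c) is their splitting argument. Iterating majorities of good sets is related to the saturation studied in [MMM]. Counting the reachable leaves of decision trees follows Bhaskar [Bha]. The bonus acts as a rank, and ranks or related notions also underlie the private learners of [GGKM, Lyu, MY].

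## 2. Preliminaries

**Lemma 5.** Let $X\subseteq R$ and $A\in\mathcal A$.

(a) $|X\cap A|_\lambda+|X\setminus A|_\lambda\le|X|_\lambda/(1-\lambda)$.

(b) If $X\ne\emptyset$, then $1\le|X|_\lambda\le\min\{|X|,\lambda^{-\mathrm{Ldim}(X)}\}$.

*Proof.* For (a), query $A$ and then use any tree on each side.

For (b), the trivial tree has value $1$, and no tree has more than $|X|$ reached leaves. We prove the remaining bound by induction on the depth of the tree, for all $X$ at once. Let $j=\mathrm{Ldim}(X)$. Both sides of the root query have dimension at most $j$. At least one side is empty or has dimension at most $j-1$. So the value is at most $(1-\lambda)(\lambda^{-j}+\lambda^{1-j})\le\lambda^{-j}$. ∎

In Sections 3–5, $T$ and $\lambda$ are as in Theorem 1, and
$$\beta=\frac\varepsilon2,\quad N=|R|_\lambda,\quad \theta=\frac1{8d},\quad K=\lceil T^5\rceil,\quad \eta=\frac1{nT^6},\quad \xi=d\eta,$$
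$$M=(d+1)\eta^{-d},\qquad \kappa=\frac{\theta}{\ln(1+NM)} .$$

We have $T\ge1000d$, $T\ge2\varepsilon d$, $T\ge1/\delta$, $N\le T^{3d}$ and $K\eta\le2/T$. These give
$$(1-\lambda)^{-K}\ge e^{T^2}\ge N,\quad K\xi<1,\quad 1-2K\eta\ge e^{-\theta},\quad 4\beta n\xi\le\min\{\theta,\delta\},\quad \xi\le\lambda. \tag{1}$$
Also $1+NM\le(nT^{10})^d$, so $\ln(1+NM)\le dT$. Therefore
$$\lambda/\kappa\le 8d^2/T^2\le 8\cdot10^{-6}\,\delta^2e^{-4\varepsilon}. \tag{2}$$

## 3. The candidate lotteries

A *lottery* $c$ is a finitely supported probability distribution on $R$. Write $c(A)$ for the probability of $A$, and $f(c)$ for the expectation of a function $f$.

We say that $c$ *accepts* $A\in\mathcal A$ if $c(A)>1/2$. Its *signature* is the family of sets it accepts. It is *$\gamma$-sharp* if $\min\{c(A),1-c(A)\}\le\gamma$ for all $A\in\mathcal A$. For $\gamma<1/2$, a $\gamma$-sharp lottery accepts exactly one of $A$ and $A^c$.

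We define sets $C_0,\dots,C_{d+1}$. The members of $C_j$ will be $j\eta$-sharp and have distinct signatures.

Let $C_0$ contain one point mass for each signature of a point mass. Outcomes with the same signature have the same value under every valuation.

Given $C_j$, call a finite set $G\subseteq C_j$ *good* if $|G|\ge2$ and, for every $A\in\mathcal A$, the fraction of $G$ that accepts $A$ is at most $\eta$ or at least $1-\eta$. The uniform average of a good set is $(j+1)\eta$-sharp. It accepts exactly those sets that at least a $1-\eta$ fraction of $G$ accepts.

Let $C_{j+1}$ contain one such average for each signature that arises in this way. The *core* of a good set $G\subseteq C_j$ is the member of $C_{j+1}$ with the same signature as the average of $G$.

The set of *candidates* is the disjoint union $C=C_0\sqcup\dots\sqcup C_d$. Write $\operatorname{lev}(c)=j$ for $c\in C_j$. Every candidate is $\xi$-sharp. For a list $q=(A_1,\dots,A_k)$ of members of $\mathcal A$, put $|q|=k$ and
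$$R_q=A_1\cap\dots\cap A_k,\qquad C[q]=\{c\in C: c\text{ accepts }A_1,\dots,A_k\}.$$
For the empty list these sets are $R$ and $C$.

**Lemma 6.**

(a) $C_{d+1}=\emptyset$. Hence the core of every good set is a candidate.

(b) If $|q|\le K$ and $C[q]\ne\emptyset$, then $R_q\ne\emptyset$.

(c) Every finite $Y\subseteq C_j$ with $|Y|>\eta^{-d}$ contains a good set.

*Proof.* (a) Two members of a good set $G$ disagree on some $A$. The minority on $A$ is nonempty and has size at most $\eta|G|$, so $|G|\ge1/\eta$.

We show by induction on $j$ that if $c\in C_j$ accepts all sets of a list $q$ with $j+|q|\le d+1$, then $\mathrm{Ldim}(R_q)\ge j$. This is clear for $j=0$.

For $j\ge1$, the lottery $c$ is the average of a good set $G\subseteq C_{j-1}$. At least $(1-|q|\eta)|G|\ge2$ members of $G$ accept all sets of $q$. Take two of them. For some $A$, one accepts $A$ and the other accepts $A^c$. By induction, both $R_q\cap A$ and $R_q\setminus A$ have dimension at least $j-1$, which completes the step.

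With $q$ empty, a member of $C_{d+1}$ would give $\mathrm{Ldim}(R)\ge d+1$. So there is none.

(b) Any $c\in C[q]$ has $c(R_q)\ge1-K\xi>0$.

(c) Suppose $Y$ contains no good set. Then each subset of size at least $2$ is split by some $A$ into two parts, each containing more than an $\eta$ fraction of it. Split $Y$ recursively. A part at depth $i\le d$ has size greater than $\eta^{i-d}\ge1$, so it can be split again. We obtain a complete tree of depth $d+1$ whose parts are all nonempty. By (b), each leaf is reached by an outcome. Thus $\mathrm{Ldim}(R)\ge d+1$, a contradiction. ∎

## 4. The priors

Let $\mathcal W$ be the set of finitely supported $w:C\to[0,\infty)$ such that
$$\sum_{c\in C[q]}w(c)\ \le\ (1-\lambda)^{-|q|}\,|R_q|_\lambda\qquad\text{for all lists }q\text{ with }|q|\le K. \tag{3}$$
The set $\mathcal W$ is convex and contains $0$. Its members have total mass at most $N$. By Lemmas 5(b) and 6(b), it contains the unit mass $\mathbf 1_c$ at every candidate $c$.

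**Lemma 7 (pasting).** For $u,w\in\mathcal W$ and a list $q$ of any length $k$,
$$(1-\lambda)^{2k}\big(w\mathbf 1_{C[q]}+u\mathbf 1_{C\setminus C[q]}\big)\in\mathcal W .$$

*Proof.* The case $k=0$ is trivial. Let $q=(A)$, and call the displayed function $g$. For a list $p$ with $|p|<K$, apply (3) to the lists $(p,A)$ and $(p,A^c)$, and then apply Lemma 5(a):
$$\sum_{c\in C[p]}g(c)\le(1-\lambda)^{1-|p|}\big(|R_p\cap A|_\lambda+|R_p\setminus A|_\lambda\big)\le(1-\lambda)^{-|p|}|R_p|_\lambda .$$
In particular, $g$ has total mass at most $N$.

Now let $|p|=K$. If $C[p]$ is empty, the constraint is trivial. Otherwise its right side is at least $N$, by Lemma 6(b) and (1). So $g\in\mathcal W$.

To pass from a list $q$ of length $k$ to $(q,A)$, apply the case just proved to the function for $q$ and to $(1-\lambda)^{2k}u$. ∎

Define $\psi$ on $[0,N]$ by $\psi(0)=0$ and
$$\psi'(t)=1+\kappa\ln\frac{N+1/M}{t+1/M}.$$
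Then
$$1\le\psi'(t)\le1+\theta,\qquad \psi''(t)=-\frac{\kappa}{t+1/M}. \tag{4}$$
The *prior* associated with $w\in\mathcal W$ is
$$\mu_w(c)=e^{3\theta\operatorname{lev}(c)}\,\psi(w(c)).$$
Since $e^{3\theta d}(1+\theta)\le e^{1/2}$, we have $w\le\mu_w\le2w$.

For $x$ a sum of at most $n$ valuations, put
$$a_x(c)=e^{3\theta\operatorname{lev}(c)+\beta x(c)},\qquad Z_x(w)=\sum_c\mu_w(c)e^{\beta x(c)}=\sum_ca_x(c)\,\psi(w(c)).$$

Call $D\subseteq C$ *closed* if it contains the core of each of its good subsets. Every finite set lies in a finite closed set, obtained by adding cores level by level. Let $\mathcal W_D$ consist of the members of $\mathcal W$ supported in $D$. This set is compact when $D$ is finite.

**Lemma 8.** Let $D$ be finite, nonempty and closed. Let $w$ maximize $Z_x$ over $\mathcal W_D$, and put $Z=Z_x(w)$.

(a) $|\operatorname{supp}w|\le M$.

(b) If $u\in\mathcal W_D$ and $|\operatorname{supp}u|\le M$, then
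$$\Big(\sum_ca_x(c)\,|u(c)-w(c)|\Big)^2\le\frac8\kappa\,Z\,\big(Z-Z_x(u)\big).$$

*Proof.* (a) Suppose the support is larger. Then some level contains more than $\eta^{-d}$ of its points. By Lemma 6, the support contains a good set $G$, whose core $h$ lies in $D$ and is one level higher.

If $h$ does not accept $A$, then both $h$ and the average of $G$ give $A$ probability at most $\xi$. Applying this to $A$ or to $A^c$ gives
$$\frac1{|G|}\sum_{c\in G}|c(A)-h(A)|\le2\xi\qquad\text{for every }A\in\mathcal A.$$
Valuations are averages of indicators, so the mean of $|x(c)-x(h)|$ over $G$ is at most $2n\xi$. Hence
$$G'=\{c\in G:x(c)\le x(h)+4n\xi\}$$
contains at least half of $G$. By (1), $a_x(c)\le e^{-2\theta}a_x(h)$ for all $c\in G'$.

For small $s>0$, consider the nonnegative function
$$w_s=w-\frac{s}{|G'|}\mathbf 1_{G'}+(1-2K\eta)\,s\,\mathbf 1_h .$$
Let $|q|\le K$. If $h\notin C[q]$, the mass of $C[q]$ does not increase. If $h\in C[q]$, then at most $K\eta|G|\le2K\eta|G'|$ members of $G'$ lie outside $C[q]$, so again its mass does not increase. Thus $w_s\in\mathcal W_D$.

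By (1) and (4), the right derivative of $Z_x(w_s)$ at $s=0$ is at least
$$a_x(h)\big(e^{-\theta}-(1+\theta)e^{-2\theta}\big)>0 .$$
This contradicts the optimality of $w$.

(b) Write $a=a_x$. All sums below run over the union of the two supports, which has at most $2M$ points. First-order optimality gives $\sum a\,\psi'(w)(u-w)\le0$. Taylor's theorem, (4) and the Cauchy–Schwarz inequality then give
$$Z-Z_x(u)\ \ge\ \frac\kappa2\sum\frac{a\,(u-w)^2}{u+w+1/M}\ \ge\ \frac\kappa2\cdot\frac{\big(\sum a|u-w|\big)^2}{\sum a\,(u+w+1/M)} .$$
Since $t\le\psi(t)$, both $\sum au$ and $\sum aw$ are at most $Z$. Also $a(c)\le Z_x(\mathbf 1_c)\le Z$ for $c\in D$. So the last denominator is at most $4Z$. ∎

**Lemma 9.** $Z_x$ has a unique maximizer $w_x$ over $\mathcal W$. Its support has size at most $M$. The inequality of Lemma 8(b) holds with $w=w_x$ for every $u\in\mathcal W$ whose support has size at most $M$.

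*Proof.* The supremum of $Z_x$ is at most $2Ne^{\beta n}$. Choose nonempty finite closed sets $D_1\subseteq D_2\subseteq\cdots$ whose optimal values tend to this supremum. Let $w_k$ be a maximizer over $\mathcal W_{D_k}$.

For $l>k$, apply Lemma 8 with $D=D_l$, $w=w_l$ and $u=w_k$. Since $a_x\ge1$, this shows that $(w_k)$ is Cauchy in $\ell_1(C)$. Its limit has at most $M$ nonzero entries and satisfies (3). The limit is a maximizer because $Z_x$ is Lipschitz in $\ell_1$.

The support bound, the inequality and uniqueness follow by applying Lemma 8 to a finite closed set containing the supports in question. ∎

## 5. Proof of Theorem 1

Put $\Phi(x)=\beta^{-1}\ln Z_x(w_x)$.

> **The mechanism.** Given bids $b_1,\dots,b_n\in V(\mathcal A)$, let $x=\sum_ib_i$.
>
> 1. Draw a candidate $c$ with probability $\nu_x(c)=\mu_{w_x}(c)\,e^{\beta x(c)}/Z_x(w_x)$.
> 2. Draw the outcome $r$ from the lottery $c$.
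> 3. Charge agent $i$ the amount $\pi_i=\mathbb E_{c\sim\nu_x}[b_i(c)]-\Phi(x)+\Phi(x-b_i)$.

The mechanism is sum-based by construction.

### 5.1 Incentives

Let $x,x'$ be sums of at most $n$ valuations. Then
$$Z_{x'}(w_{x'})\ge Z_{x'}(w_x)=Z_x(w_x)\,\mathbb E_{\nu_x}e^{\beta(x'-x)} .$$
By Jensen's inequality,
$$\Phi(x')\ge\Phi(x)+\mathbb E_{\nu_x}[x'-x]. \tag{5}$$

Let the other agents' bids sum to $y$. An agent with valuation $v$ who bids $b$ has expected utility
$$\mathbb E_{\nu_{y+b}}[v-b]+\Phi(y+b)-\Phi(y).$$
By (5), this is at most $\Phi(y+v)-\Phi(y)$, with equality when $b=v$. So the mechanism is truthful.

Since $v\ge0$, (5) also gives $\Phi(y+v)\ge\Phi(y)$. This proves individual rationality and $\pi_i\le1$. Taking $x'=x-b_i$ in (5) gives $\pi_i\ge0$.

### 5.2 Welfare

Write $\mu=\mu_{w_x}$ and $\nu=\nu_x$. The unit masses on $C_0$ are feasible, so $Z_x(w_x)\ge e^{\beta\,\mathrm{opt}}$. The total mass of $\mu$ is at most $2N$. Therefore
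$$\mathbb E_{c\sim\nu}\,e^{\beta(\mathrm{opt}-x(c))}=\frac{e^{\beta\,\mathrm{opt}}\sum_c\mu(c)}{Z_x(w_x)}\le2N .$$
Jensen's inequality bounds the loss by $\beta^{-1}\ln(2N)$. Lemma 5(b) gives the second form of the bound.

By Markov's inequality, $\mathrm{opt}-x(c)$ exceeds $\beta^{-1}(\ln(2N)+t)$ with probability at most $e^{-t}$. For every candidate $c$ and every $A\in\mathcal A$,
$$\mathbb E_{r\sim c}|\mathbf 1_A(r)-c(A)|=2c(A)(1-c(A))\le2\xi .$$
So $\mathbb E_{r\sim c}|x(r)-x(c)|\le2n\xi$. Hence $x(r)<x(c)-1/\beta$ has probability at most $2\beta n\xi\le\delta$. Together these prove the tail bound.

### 5.3 Privacy

Fix an agent. Let $y$ be the sum of the other bids, and put $u=w_y$. For a bid $v$, define a distribution on $C$ by
$$\tilde\nu_v(c)\ \propto\ \mu_u(c)\,e^{\beta(y(c)+v(c))}.$$
This is an exponential mechanism whose prior does not depend on $v$. Hence
$$\tilde\nu_v(c)\le e^{\varepsilon}\,\tilde\nu_{v'}(c)\qquad\text{for all }v,v',c. \tag{6}$$

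**Lemma 10.** For every $v\in V(\mathcal A)$, the total variation distance between $\nu_{y+v}$ and $\tilde\nu_v$ is at most $\delta e^{-\varepsilon}/2$.

*Proof.* Let $x=y+v$ and $w=w_x$.

*Step 1: $u$ is nearly optimal on each set $C[q]$.* Let $q$ be any list. Concavity gives $\psi(\rho t)\ge\rho\,\psi(t)$ for $\rho\in[0,1]$. So Lemma 7 and the optimality of $u$ for $Z_y$ imply
$$(1-\lambda)^{2|q|}\Big(Z_y(w\mathbf 1_{C[q]})+Z_y(u)-Z_y(u\mathbf 1_{C[q]})\Big)\le Z_y(u).$$
Since $(1-\lambda)^{-2}\le1+3\lambda$, this yields
$$Z_y(w\mathbf 1_{C[q]})-Z_y(u\mathbf 1_{C[q]})\le\big((1+3\lambda)^{|q|}-1\big)Z_y(u). \tag{7}$$

*Step 2: $u$ is nearly optimal for $x$.* Write $v(r)=\Pr_{A\sim P}[r\in A]$, and put $\hat v(c)=\Pr_{A\sim P}[c\text{ accepts }A]$. Sharpness gives $|\hat v(c)-v(c)|\le\xi$.

Let $q$ be a random list whose length is Poisson with mean $\beta$ and whose entries are independent samples from $P$. Then $\Pr[c\in C[q]]=e^{\beta(\hat v(c)-1)}$. For $g\in\mathcal W$, define
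$$\hat Z(g)=e^\beta\,\mathbb E_q\,Z_y(g\mathbf 1_{C[q]})=\sum_c\mu_g(c)\,e^{\beta(y(c)+\hat v(c))}.$$
This is within a factor $e^{\pm\beta\xi}$ of $Z_x(g)$, and it is at least $Z_y(g)$.

We have $\mathbb E(1+3\lambda)^{|q|}-1=e^{3\beta\lambda}-1\le6\beta\lambda$. Taking expectations in (7) therefore gives
$$\hat Z(w)\le(1+6\beta e^\beta\lambda)\,\hat Z(u).$$
Using $\xi\le\lambda$ and $\beta\le e^\beta$, we obtain
$$\Delta:=1-\frac{Z_x(u)}{Z_x(w)}\ \le\ \ln\frac{Z_x(w)}{Z_x(u)}\ \le\ 2\beta\xi+6\beta e^\beta\lambda\ \le\ 8e^\varepsilon\lambda .$$

*Step 3: near-optimality implies closeness.* The distributions $\nu_x$ and $\tilde\nu_v$ are the normalizations of $f=a_x\psi(w)$ and $\tilde f=a_x\psi(u)$. Their total variation distance is at most $\|f-\tilde f\|_1/\|f\|_1$.

By Lemma 9, $u=w_y$ has support of size at most $M$, so the inequality of Lemma 8(b) applies to it. Using also $\psi'\le2$ and (2),
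$$\frac{\|f-\tilde f\|_1}{\|f\|_1}\le\frac{2\sum_c a_x(c)|u(c)-w(c)|}{Z_x(w)}\le\sqrt{\frac{32\Delta}\kappa}\le\sqrt{\frac{256\,e^\varepsilon\lambda}\kappa}\le\frac{\delta e^{-\varepsilon}}2 .\qquad∎$$

By (6) and Lemma 10, for all bids $v,v'$ and all $S\subseteq C$,
$$\nu_{y+v}(S)\le e^\varepsilon\nu_{y+v'}(S)+(1+e^\varepsilon)\frac{\delta e^{-\varepsilon}}2\le e^\varepsilon\nu_{y+v'}(S)+\delta .$$
The candidate lotteries do not depend on the bids, so drawing $r$ from $c$ preserves privacy. This completes the proof of Theorem 1. ∎

**Remark (private payments).** As in [HK], privacy above refers to the outcome. Our payments lie in $[0,1]$, so the Laplace-noise schemes of [HK] apply unchanged. Alternatively, toss one independent coin with heads probability $\delta$. Charge every agent $\pi_i/\delta$ on heads and nothing on tails. Expected payments are unchanged, and the outcome together with all payments is $(\varepsilon,2\delta)$-private.

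## 6. Lower bounds

We use group privacy. If two profiles differ in at most $k$ bids, then
$$\Pr[r\in S]\le e^{k\varepsilon}\Pr[r'\in S]+\delta\,\frac{e^{k\varepsilon}-1}{e^\varepsilon-1}\le e^{k\varepsilon}\big(\Pr[r'\in S]+\delta/\varepsilon\big). \tag{8}$$

### Proof of Theorem 2

Let $R=[m]^d$. Let $\mathcal A$ consist of $\emptyset$, the sets $\{r:r_j=a\}$, and their complements.

Querying each coordinate once shows that the dimension is at least $d$. Conversely, take a complete tree in which every leaf is reached, and always follow the answer "$r_j=a$". Each step must fix a new coordinate, so the depth is at most $d$.

Let $k$ be the minimum in the statement; we may assume $k\ge1$. Draw $a\in[m]^d$ uniformly. For each $j$, give $k$ agents the valuation $\mathbf 1[r_j=a_j]$. Give the remaining agents the zero valuation. Then $\mathrm{opt}=kd$.

If the $j$-th group is replaced by zero bids, the outcome is independent of $a_j$. So (8), averaged over $a$, gives
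$$\Pr[r_j=a_j]\le e^{k\varepsilon}(1/m+\delta/\varepsilon)\le1/2 .$$
The expected welfare is therefore at most $kd/2$ for some $a$. ∎

### Proof of Theorem 3

Put $k=\min\{\lfloor1/\varepsilon\rfloor,n-1\}$ and $L=\min\{d,\lfloor(n-1)/k\rfloor\}$. Then
$$\tfrac12\min\{n-1,d/\varepsilon\}\le kL\le n-1 .$$
Fix a complete decision tree of depth $L$ in which every leaf is reached by an outcome. Let $\mathcal B$ be the finite family of its queries and their complements.

For $z\in\mathbb R_{\ge0}^{\mathcal B}$ with $\|z\|_1\le n$, the function $x_z=\sum_Bz_B\mathbf 1_B$ is a sum of $n$ valuations. Let $f_B(z)$ be the probability that the outcome lies in $B$ when the bids sum to $x_z$. Let $\Omega=\{z\ge0:\|z\|_1\le n-1\}$.

*Step 1: a convex potential.* We claim that there is a function $F$ on $\Omega$ with
$$F(z')-F(z)\ge\langle z'-z,f(z)\rangle\qquad\text{for all }z,z'\in\Omega. \tag{9}$$

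Fix $z_0\in\Omega$, and let the first $n-1$ bids sum to $x_{z_0}$. On the simplex $\{z\ge z_0:\|z-z_0\|_1\le1\}$, let $U(z)$ be the last agent's truthful utility when her valuation is $x_{z-z_0}$. Truthfulness says that $U$ satisfies the inequality in (9) on this simplex. Hence, along any segment in the simplex, the component of $f$ in the direction of the segment is nondecreasing. Comparing upper and lower Riemann sums shows that the line integral of $f$ along the segment equals the increment of $U$.

Every sufficiently small triangle in $\Omega$ lies in such a simplex: take $z_0$ to be the coordinatewise minimum of its vertices. By subdivision, the monotonicity holds along every segment in $\Omega$, and $f$ integrates to zero around every triangle in $\Omega$. So $F(z)=\int_0^1\langle z,f(sz)\rangle\,ds$ satisfies (9).

*Step 2: an upper bound on $F$.* Start at the root of the tree with $z=0$. At each node, let $B$ be a side of the query with $f_B(z)\le1/2$. Let $z'$ be obtained by increasing $z_B$ by $k$, and move to the child on side $B$.

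Throughout, $z$ is an integer vector of sum at most $n-1$. So this step can be realized by changing $k$ zero bids to $\mathbf 1_B$. By (8),
$$1-f_B(z')\ge\frac1{2e}-\frac1{20}\ge\frac18 .$$
By (9), $F(z')-F(z)\le kf_B(z')\le7k/8$. The final vector $z^*$ therefore satisfies
$$F(z^*)-F(0)\le\tfrac78kL .$$

*Step 3: a lower bound on $F$.* Some outcome reaches the final leaf, so $\max_rx_{z^*}(r)=kL$. Let $\alpha$ be the loss of the mechanism. The welfare guarantee at $z^*/16$ gives $\langle z^*,f(z^*/16)\rangle\ge kL-16\alpha$. By (9), $F(z^*/16)\ge F(0)$, and
$$F(z^*)-F(0)\ge F(z^*)-F(z^*/16)\ge\tfrac{15}{16}(kL-16\alpha).$$
Comparing with Step 2 gives $\alpha\ge kL/240$, which proves the theorem. ∎

## 7. Proof of Corollary 4

Let $R$ consist of the sets of at most $k$ projects. Let $\mathcal A$ consist of the events determined by at most $s$ projects. Taking level sets shows that all valuations in the corollary lie in $V(\mathcal A)$.

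With respect to queries about a single project, the dimension of $R$ is at most $k$: in a complete tree with every leaf reached, the all-"yes" branch names distinct projects. By Lemma 5(b), the discounted size for these queries, with parameter $\lambda/s$, is at most $(s/\lambda)^k$.

In a tree with queries from $\mathcal A$, replace each query by at most $s$ single-project queries. Each reached leaf of depth $t$ yields its own reached leaf of depth at most $st$. Since $1-\lambda\le(1-\lambda/s)^s$, we get
$$|R|_\lambda\le(s/\lambda)^k\qquad\text{for every }\lambda\in(0,1).$$

A complete tree of depth $j$ with every leaf reached shows that $|R|_{1/4}\ge(3/2)^j$. Hence $d\le3k\ln(4s)$. Substituting both bounds into Theorem 1 proves the corollary. ∎
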